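\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\gep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\title{The number of clusters in a Dirichlet mixture of normal laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the posterior number of clusters in a Dirichlet process
mixture of normal laws, when the data come from an arbitrary compactly
supported mixing measure. On the line we compute its first order
asymptotics in terms of the orthogonal polynomials of that measure. A
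mixing measure with a density gives $\alpha\log n$ clusters, and every
constant between $\alpha/2$ and $\alpha$ occurs for some mixing measure.
In dimension $d\geq2$ a positive density gives order
$(\log n/\log\log n)^d$. The proofs use non-linear transformations of the
jumps of the Dirichlet process which preserve moments.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of clusters which a Dirichlet
process mixture finds in a large sample. We recall the model. Let
$\varphi$ be the standard normal density on $\R^d$, and write
$f_G:=\varphi*G$. Given $\alpha>0$ and a probability measure $H$ on
$\R^d$, one draws a Dirichlet process $G$ with parameter $\alpha H$, then
$\vartheta_1,\dots,\vartheta_n$ independently from $G$, and finally
independent $X_i$ with densities $\varphi(\cdot-\vartheta_i)$. The number
of clusters is
\[
K_n:=\#\{\vartheta_1,\dots,\vartheta_n\}.
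\]
Under the prior, $K_n/\log n\to\alpha$ almost surely \cite{kh}. We refer
to \cite{gv} for the general theory.

In applications one looks at the posterior law of $K_n$, and it is
natural to ask how it behaves when the data are independent with a fixed
density $f_{G_*}$. So far this has been studied when $G_*$ has finitely
many atoms. Miller and Harrison \cite{mh1,mh2} proved that the posterior
does not concentrate on their number; see \cite{yxhj} for further lower
bounds, and \cite{alrz} for the effect of a prior on $\alpha$. The closest
result to ours is due to Ascolani \cite[Theorem 4]{asc}, who obtains upper
and lower bounds of order $\log n$ for finite location mixtures, when
$\alpha$ exceeds a threshold.

The model is however designed for mixing measures with infinite support,
and in that case, as far as we know, even the order of $K_n$ was open. The
usual comparison of the prior mass of an event with the marginal
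likelihood, as in \cite{gv01}, only yields $K_n\leq(\log n)^{2+o(1)}$ on
the line. Here we find the exact first order of $K_n$ on the line, for
every $\alpha$ and every compactly supported $G_*$. In higher dimension we
find its order when $G_*$ has a density bounded below on some ball.

Our method comes from the work of von Renesse, Yor and Zambotti
\cite{ryz}, which extends \cite{tvy}. They showed that non-linear
transformations of the jumps of the gamma and Dirichlet processes change
the law by an explicit density, because the L\'evy measure behaves like
the scale invariant measure $dw/w$. We apply this idea to transformations
which leave many moments of $G$ fixed, and therefore hardly change the
likelihood. This allows us to compare two parts of the posterior without
estimating either of them. Our transformations act on several jumps at
once and are not predictable, so we compute their densities directly.

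\subsection{The main result}

From now on the data $X=(X_1,\dots,X_n)$ are independent with density
$f_*:=f_{G_*}$, where $G_*$ is a probability measure with compact support.
Their law is denoted by $\bbP_*$. We assume that
\begin{enumerate}
\item[(H1)] $H$ has a bounded density, which vanishes outside an open
convex set $\Theta\supset\operatorname{supp}G_*$ and is bounded away from
zero on every compact subset of $\Theta$;
\item[(H2)] $H(|\theta|>t)\leq Ce^{-ct^2}$ for some $c,C>0$ and all $t>0$.
\end{enumerate}
Non-degenerate normal laws satisfy both conditions. We say that a property
holds {\it a posteriori} if its posterior probability tends to $1$ in
$\bbP_*$-probability. For $d=1$ we set
\begin{equation}\label{Lambda}
\beta_m:=\min_{\pi}\int\pi^2\,dG_*,\qquad
\Lambda_n:=\min_{m\geq0}\left(n\,\beta_m+\sqrt n\,m!\right),
\end{equation}
where $\pi$ runs over the monic polynomials of degree $m$. Since
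$\beta_0=1$, we have $\sqrt n\leq\Lambda_n\leq2n$.

\begin{theorem}\label{main}
Let $d=1$. For every $\alpha>0$ and $\delta>0$, a posteriori
\[
\left|K_n-\alpha\log\Lambda_n\right|\leq\delta\log n.
\]
\end{theorem}

One may think of $\Lambda_n/n$ as the largest weight which an additional
atom can carry without being noticed, when the other atoms are allowed to
adjust.

\begin{cor}\label{cases}
Let $d=1$. In the sense of Theorem \ref{main}, $K_n/\log n$ converges to
\begin{enumerate}
\item $\alpha$, if the absolutely continuous part of $G_*$ is not zero;
\item $\alpha\,(2+s)/(2+2s)$, if $G_*$ is proportional to
$\sum_{j\geq1}(j!)^{-s}\delta_{a_j}$, where $s>0$ and $(a_j)$ lists the
dyadic rationals of $]0,1[$ by increasing denominator;
\item $\alpha/2$, if $G_*$ has finite support.
\end{enumerate}
\end{cor}

In section \ref{higher} we prove that in dimension $d\geq2$ the posterior
can have many more clusters than the prior. We do not study the
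fluctuations of $K_n$, nor unbounded $G_*$, nor kernels with unknown
variance.

\subsection{A parallel between the posterior and maximum likelihood}

By Carath\'eodory's theorem, $M$ linear statistics of a compactly
supported measure can be reproduced with about $M$ atoms. This makes it
plausible that a maximizer of the likelihood over all mixing measures is
sparse. Polyanskiy and Wu \cite{pw} proved that on the line it has
$O(\log n)$ atoms for subgaussian data, by counting the zeros of an
analytic function given by the optimality condition.

A draw from the posterior satisfies no such condition and has infinitely
many atoms. Proposition \ref{remove} below is a substitute for
Carath\'eodory's theorem in this setting. It says that a reweighting of
the Dirichlet process through $M$ linear statistics creates at most $O(M)$
atoms above a given level, beyond roughly the number expected under the
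prior. Proposition \ref{insert} plays the same role for Gauss quadrature,
and gives the lower bound.

\section{Transformations of jumps which preserve moments}

Let $\nu$ be a finite measure on $\R^d$ with a density and with mass
$|\nu|$. We denote by $\Pi_\nu$ the law of the Dirichlet process
$G=\sum_jw_j\delta_{\theta_j}$ with parameter $\nu$, and by $\E_\nu$ the
expectation. We use the following facts from \cite[Chapter 4]{gv}. In
size-biased order, $w_j=V_j\prod_{i<j}(1-V_i)$, where the $V_j$ are
Beta$(1,|\nu|)$, the $\theta_j$ have law $\nu/|\nu|$, and all these
variables are independent. If $\nu=\nu_0+\nu_1$, then $G$ has the law of
$(1-u)G_0+uG_1$, where $G_0\sim\Pi_{\nu_0}$, $G_1\sim\Pi_{\nu_1}$ and
$u\sim\mathrm{Beta}(|\nu_1|,|\nu_0|)$ are independent.

For $r\geq1$ and measurable $F\geq0$ we have Watterson's formula
\cite{wat}, in the form
\begin{multline}\label{watt}
\E_\nu\sum_{j_1,\dots,j_r\ \mathrm{distinct}}
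F\big((w_{j_i},\theta_{j_i})_{i\leq r},G\big)\\
=\int(1-|w|)^{|\nu|-1}\,
\E_\nu F\Big((w_i,\theta_i)_{i\leq r},
\sum_{i\leq r}w_i\delta_{\theta_i}+(1-|w|)G\Big)
\prod_{i\leq r}\frac{dw_i}{w_i}\,\nu(d\theta_i),
\end{multline}
where the integral is over $w_i>0$ with $|w|:=\sum_iw_i<1$. Indeed, for
$r=1$ this is the description of the first size-biased atom, and the
general case follows by iteration, since $dw/w$ is invariant under
scaling.

\subsection{Removing jumps}

Let $A$ be a closed ball, and $V$ an $M$-dimensional space of real
analytic functions on $\R^d$ which contains the constants. For probability
measures $G,G'$ we write $G\simeq G'$ if $G-G'$ is carried by $A$ and
annihilates $V$. Let $\gep:A\to\,]0,\infty[$ and $b:A\to[0,\infty]$ be
measurable, with $\inf\gep>0$. We set
\[
\psi_j:=1_A(\theta_j)\,\frac{w_j}{w_j+\gep(\theta_j)},\qquad
S:=\sum_j\psi_j,\qquad
\lambda:=\int_A\log\Big(1+\frac b\gep\Big)\,d\nu.
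\]
Thus $S$ is a smoothed count of the atoms heavier than $\gep$. We suppose
that $\lambda<\infty$, and consider a function $F\geq0$ with
$0<\E_\nu F<\infty$ such that
\begin{enumerate}
\item[(a)] $F(G)\leq2F(G')$ whenever $G\simeq G'$;
\item[(b)] if $F(G)>0$, then $w_j\leq b(\theta_j)$ for all atoms of $G$ in
$A$.
\end{enumerate}

\begin{prop}\label{remove}
For $\delta\in\,]0,1[$ there is $C_\delta$, depending only on $\delta$,
such that
\[
\E_\nu\big[F\,;\,S>(1+\delta)\lambda+C_\delta M\big]\leq e^{-M}\,\E_\nu F.
\]
\end{prop}

The main step is the following inequality for
$s_r:=\sum\psi_{j_1}\cdots\psi_{j_r}$, where the sum is over distinct
indices.

\begin{lemma}\label{moments}
For all $r>M$,
\[
\E_\nu[Fs_r]\leq2\binom rM\Big(\frac rM\Big)^M\lambda^{r-M}\,\E_\nu[Fs_M].
\]
\end{lemma}

\noindent{\it Proof}. We write $\gep_i:=\gep(\theta_i)$ and
$b_i:=b(\theta_i)$. By \eqref{watt},
\begin{equation}\label{sr}
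\E_\nu[Fs_r]=\int(1-|w|)^{|\nu|-1}\,
\E_\nu F\Big(\sum_{i\leq r}w_i\delta_{\theta_i}+(1-|w|)G\Big)
\prod_{i\leq r}\frac{dw_i\,\nu(d\theta_i)}{w_i+\gep_i},
\end{equation}
with all $\theta_i$ in $A$. Let $\Phi:\R^d\to\R^M$ be a basis of $V$. By
analyticity, for almost all $(\theta_1,\dots,\theta_r)$ any $M$ of the
vectors $\Phi(\theta_i)$ are linearly independent. We fix such points.

Given $w$, we minimize $\sum_iv_i/(w_i+\gep_i)$ over the polytope
\[
\Big\{v\in\R_+^r:\ \sum_iv_i\Phi(\theta_i)=\sum_iw_i\Phi(\theta_i)\Big\}.
\]
It contains $w$, and it is compact because $|v|=|w|$ on it. The minimum is
attained at a vertex $v$, which vanishes outside some set $J$ of $M$
indices. With obvious matrix notation,
\begin{equation}\label{shear}
v_J=w_J+\Phi_J^{-1}\Phi_{J^c}\,w_{J^c}.
\end{equation}
By minimality $\sum_{i\leq r}(v_i+\gep_i)/(w_i+\gep_i)\leq r$. The
inequality between arithmetic and geometric means therefore gives
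\[
\prod_{i\in J}\frac1{w_i+\gep_i}\leq\Big(\frac rM\Big)^M
\prod_{i\in J}\frac1{v_i+\gep_i}.
\]
Together with (a) and (b), this shows that the integrand in \eqref{sr} is
at most $2(r/M)^M$ times the sum, over all $J$ for which \eqref{shear} is
non-negative, of
\[
(1-|v|)^{|\nu|-1}\,
\E_\nu F\Big(\sum_{i\in J}v_i\delta_{\theta_i}+(1-|v|)G\Big)
\prod_{i\in J}\frac1{v_i+\gep_i}
\prod_{i\notin J}\frac{1_{\{w_i\leq b_i\}}}{w_i+\gep_i}.
\]
For fixed $J$ and $w_{J^c}$, the map $w_J\mapsto v_J$ is a translation. We
change variables and enlarge the domain to all $v_J\geq0$ with $|v|<1$.
Each pair $(w_i,\theta_i)$ with $i\notin J$ then contributes a factor
$\lambda$, and the remaining integral is \eqref{sr} with $M$ in place of
$r$. \qed

\medskip\noindent{\it Proof of Proposition \ref{remove}}. We work under
the probability measure proportional to $F\cdot\Pi_\nu$. Let $t\geq2$ be
an integer, $r:=tM$, and let $x$ be the $L^r$ norm of $(S-r)_+$. It is
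finite since $S\leq1/\inf\gep$. As $\psi_j\leq1$, we have
$s_r\geq(S-r)_+^r$ and $s_M\leq S^M$. Lemma \ref{moments} and
$\binom rM\leq(et)^M$ yield
\[
x^r\leq2\,(et^2)^M\lambda^{r-M}(x+r)^M.
\]
If $x>r$, it follows that $x^{r-M}\leq(4et^2)^M\lambda^{r-M}$. In all
cases, then,
\[
x\leq\max(r,c_t\lambda),\qquad c_t:=(4et^2)^{1/(t-1)}.
\]
By Markov's inequality, $S$ exceeds $r+(1+\delta/3)\max(r,c_t\lambda)$
with probability at most $(1+\delta/3)^{-tM}$. We choose $t$ so large that
$(1+\delta/3)c_t\leq1+\delta$ and $(1+\delta/3)^t\geq e$, and we set
$C_\delta:=3t$. \qed

\subsection{Inserting jumps}

In this subsection $d=1$. We fix $m\geq1$ and an interval $I=[a_-,a_+]$.
For a finite measure $\mu$ on $I$ we set
\[
y(\mu):=\Big(\int\theta^j\,d\mu\Big)_{0\leq j<2m},\quad
\cH(\mu):=\Big(\int\theta^{i+j}\,d\mu\Big)_{0\leq i,j<m},\quad
D(\mu):=\det\cH(\mu).
\]
Let $\sigma=\sum_{i\leq m}w_i\delta_{\theta_i}$ with $w_i>0$ and
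$\theta_1<\dots<\theta_m$. By Gauss quadrature, $\sigma\mapsto y(\sigma)$
is a bijection from such measures on $\R$ onto the set of $y\in\R^{2m}$
with positive definite Hankel matrix, see \cite{ks}. If $\Delta$ is the
Vandermonde determinant of the $\theta_i$, then
$D(\sigma)=\Delta^2\prod_iw_i$. The Jacobian of the bijection is a
confluent Vandermonde determinant, with modulus $\Delta^4\prod_iw_i$.
Hence
\begin{equation}\label{hankel}
\prod_{i\leq m}\frac{dw_i}{w_i}\,d\theta_i=\frac{dy}{D(\sigma)^2}.
\end{equation}

Let $\sigma$ and a finite measure $\eta$ be carried by $I$. We call
$(\sigma,\eta)$ {\it admissible} if
\begin{equation}\label{adm}
\int|\theta-a_\pm|\,q^2\,d(\sigma-\eta)>0
\end{equation}
for both signs and all non-zero polynomials $q$ of degree less than $m$.
Adding the two inequalities shows that $\cH(\sigma)-\cH(\eta)$ is positive
definite. So there is a unique $\sigma'$ with $m$ atoms such that
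\[
y(\sigma')=y(\sigma)-y(\eta).
\]
Its atoms lie in $I$, as one sees by taking Lagrange polynomials for $q$
in \eqref{adm}. The map $\sigma\mapsto\sigma'$ is non-linear, but it is a
translation in the coordinates \eqref{hankel}, and this makes its density
explicit.

For a set $J$ of $m$ atoms of $G$ in $I$, let $G_J$ be the restriction of
$G$ to $J$. By the Cauchy--Binet formula, the numbers
\begin{equation}\label{volume}
D(G_J)/D(G|_I)
\end{equation}
add up to $1$. If $(\sigma,\eta)$ is admissible for $\sigma=G_J$, we set
\[
TG:=G-\sigma+\sigma'+\eta.
\]
This is a probability measure, and $TG-G$ annihilates the polynomials of
degree less than $2m$.

\begin{prop}\label{insert}
Let $\nu=\nu_0+\nu_1$, with $\alpha_i:=|\nu_i|>0$ and $\nu_1$ carried by
$I$. Suppose that the densities $k,k_0$ of $\nu,\nu_0$ satisfy
$\inf_Ik\geq c\sup_Ik_0$ with $c>0$, and that $\nu_0(I)>0$. Let
$G\sim\Pi_{\nu_0}$ and $G_1\sim\Pi_{\nu_1}$ be independent, and given
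these draw $J$ according to \eqref{volume}. Then for all measurable
$F\geq0$, with $\eta:=tG_1$,
\[
\E_\nu F\geq\frac{c^m}{\mathrm B(\alpha_0,\alpha_1)}\int_0^1
t^{\alpha_1-1}\,\E\big[F(TG)\,;\,(G_J,\eta)\text{ is admissible}\big]\,dt,
\]
where $\mathrm B$ is the beta function.
\end{prop}

\noindent{\it Proof}. In $\E_\nu F$ we insert the sum of the weights
\eqref{volume} and apply \eqref{watt}, calling $\sigma'$ the measure
formed by the $m$ selected atoms. We write the remaining Dirichlet process
as $(1-u)G_0+uG_1$, and substitute $t=(1-|\sigma'|)u$. By \eqref{hankel},
\begin{multline*}
\mathrm B(\alpha_0,\alpha_1)\,\E_\nu F\\
=\int_0^1dt\ t^{\alpha_1-1}\,\E\int(1-|\sigma'|-t)^{\alpha_0-1}\,
\frac{F(G')}{D(G'|_I)}\,\prod_{i\leq m}k(\theta_i')\,
\frac{dy'}{D(\sigma')},
\end{multline*}
where $G':=\sigma'+\eta+(1-|\sigma'|-t)G_0$, and $\sigma'$ runs over the
measures with $m$ atoms in $I$ and mass less than $1-t$.

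We keep only the points $y'=y(\sigma)-y(\eta)$ with $(\sigma,\eta)$
admissible and $|\sigma|<1$. Then $dy'=dy$ and
$1-|\sigma'|-t=1-|\sigma|$. If $G:=\sigma+(1-|\sigma|)G_0$, then $G'=TG$
and $D(G'|_I)=D(G|_I)$. Moreover $D(\sigma')\leq D(\sigma)$, because
$0<\cH(\sigma')\leq\cH(\sigma)$, and
$\prod_ik(\theta_i')\geq c^m\prod_ik_0(\theta_i)$. After these
substitutions, we conclude by \eqref{hankel} and by \eqref{watt} for
$\nu_0$. \qed

\section{Concentration properties of the posterior}

The estimates of this section are of a classical kind. They use moment
matching and tests, as in \cite{gv01,gv}. We set
\[
\ell_n:=\frac{\log n}{\log\log n},\qquad
N:=\lceil(\log n)^{d+2}\rceil,
\]
\[
L_n(G):=\prod_{i\leq n}\frac{f_G(X_i)}{f_*(X_i)},\qquad
Z_n(\nu):=\E_\nu L_n.
\]
The posterior law of $G$ is $L_n\cdot\Pi_\nu/Z_n(\nu)$. Throughout, $n$ is
large, and $n^{o(1)}$ stands for deterministic bounds. Notice that
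$C^{\ell_n}$ and all powers of $\log n$ are $n^{o(1)}$, while
$\lceil s\ell_n\rceil!=n^{s+o(1)}$. We denote by $\|q\|$ the Euclidean
norm of the coefficients of a polynomial $q$. For degrees $O(\ell_n)$ we
have $\|pq\|\leq n^{o(1)}\|p\|\,\|q\|$, and $|q|\leq n^{o(1)}\|q\|$ on any
fixed compact set.

With $\bbP_*$-probability tending to $1$,
\begin{equation}\label{window}
\max_{i\leq n}|X_i|\leq2\sqrt{\log n}.
\end{equation}
We call $G$ {\it tight} if $\int e^{-|\theta|^2/4}\,dG\geq c_0$, where
$c_0>0$ is a fixed constant with
$2c_0\leq\int e^{-|\theta|^2/4}\,dG_*$. A tight $G$ gives mass at least
$c_0/2$ to a fixed ball. Since
$\varphi(x-\theta)=\varphi(x)e^{x\cdot\theta-|\theta|^2/2}$, it satisfies
\begin{equation}\label{below}
f_G(x)\geq\varphi(x)\,e^{-C\sqrt{\log n}}\geq n^{-3},\qquad
|x|\leq2\sqrt{\log n}.
\end{equation}
By Fourier inversion, the directional derivatives of $\varphi$ of order
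$j$ are bounded by $\sqrt{j!}$. Hence, if $G-G'$ is carried by
$\{|\theta|\leq\rho\}$ and annihilates the polynomials of degree less than
$j$, Taylor's formula gives
\begin{equation}\label{taylor}
\|f_G-f_{G'}\|_\infty\leq2\rho^j/\sqrt{j!}\leq2\,(e\rho^2/j)^{j/2}.
\end{equation}
For fixed $\rho$ and $j=\lceil14\ell_n\rceil$, this is at most $n^{-6}$.

In the next two lemmas, $\nu/|\nu|$ satisfies (H1)--(H2). By the {\it
model} we mean the joint law under which $G\sim\Pi_\nu$ and the $X_i$ are
drawn from $f_G$. It may include an auxiliary variable $Y$, independent of
$X$ given $G$.

\begin{lemma}\label{mass}
Let $\cA_n$ be events depending on $X$, with $\bbP_*(\cA_n)\to1$, and let
$\cB_n$ be events depending on $(G,Y,X)$. Suppose that under the model
$\cA_n\cap\cB_n$ has probability at most $\exp(-a_n\ell_n^d\log n)$, where
$a_n\to\infty$. Then a posteriori $\cB_n$ does not occur.
\end{lemma}

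\noindent{\it Proof}. The probability in the statement is the
$\bbP_*$-expectation of $1_{\cA_n}Z_n(\nu)$ times the posterior
probability of $\cB_n$. So it suffices to show that, under
\eqref{window},
\begin{equation}\label{evidence}
Z_n(\nu)\geq\exp(-C\ell_n^d\log n).
\end{equation}
By Carath\'eodory's theorem and \eqref{taylor}, there is a probability
measure $\bar G=\sum_{j\leq M}p_j\delta_{a_j}$ on the support of $G_*$,
with $p_j>0$ and $M=O(\ell_n^d)$, such that
$\|f_{\bar G}-f_*\|_\infty\leq n^{-6}$. In the size-biased representation
of $G$, consider the event that for all $j\leq M$
\[
|\theta_j-a_j|\leq n^{-6},\qquad
\Big|V_j-\frac{p_j}{p_j+\dots+p_M}\Big|\leq n^{-6}.
\]
Its probability is at least $n^{-CM}$, by (H1). On this event the weights
of $G$ are within $2Mn^{-6}$ of those of $\bar G$ in $\ell^1$, so that
$\|f_G-f_*\|_\infty\leq n^{-5}$. By \eqref{below} for $G_*$ we get
$L_n(G)\geq1/2$, and \eqref{evidence} follows. \qed

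\begin{lemma}\label{conc}
The following properties hold a posteriori.
\begin{enumerate}
\item The $N$ heaviest atoms of $G$ carry mass at least $1-n^{-5}$.
\item $G$ is tight and, given a constant $C_0$, all polynomials $P$ of
degree at most $j\leq C_0\ell_n$ satisfy
\begin{equation}\label{test}
\Big|\int P\,e^{-|\theta|^2/4}\,d(G-G_*)\Big|
\leq n^{-1/2+o(1)}\sqrt{j!}\,\|P\|.
\end{equation}
\end{enumerate}
\end{lemma}

\noindent{\it Proof}. The variables $-\log(1-V_j)$ are exponential with
rate $|\nu|$. Hence the prior probability that (1) fails is at most the
probability that a Poisson variable with mean $5|\nu|\log n$ is at least
$N$. This is less than $e^{-N}$, and Lemma \ref{mass} applies.

For a multi-index $p$, let $g_p(\theta):=\theta^pe^{-|\theta|^2/4}$. Its
Fourier transform is $\partial^pe^{-|t|^2}$, up to a factor of modulus
$(4\pi)^{d/2}$. Cauchy's estimate on a circle of radius $\sqrt j$ gives,
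in one variable,
\[
|\partial^je^{-t^2}|\leq e^{5j}\sqrt{j!}\ e^{-3t^2/4}.
\]
Therefore $\hat g_p(t)\,e^{|t|^2/2}$ is integrable. Its inverse transform
$U_p$ satisfies
\[
\|U_p\|_\infty\leq C^{|p|+1}\sqrt{|p|!},\qquad
\int U_p\,f_G\,dx=\int g_p\,dG\quad\text{for every }G.
\]
Set $r_p:=\|U_p\|_\infty\,n^{-1/2}(\log n)^{d+1}$. Let $\cA_n$ be the
event that $n^{-1}\sum_iU_p(X_i)$ is within $r_p$ of $\int g_p\,dG_*$ for
all $|p|\leq\log n$. By Hoeffding's inequality $\bbP_*(\cA_n)\to1$. If
$|\int g_p\,d(G-G_*)|>2r_p$ for one such $p$, the same inequality bounds
the probability of $\cA_n$ under $f_G$ by $2\exp(-(\log n)^{2d+2}/2)$.
Lemma \ref{mass} now gives \eqref{test}, and the case $P=1$ gives
tightness. \qed

\section{The number of clusters}

We denote by $K_n(A)$ the number of distinct $\vartheta_i$ which lie in
$A$.

\subsection{The upper bound}

We first translate Proposition \ref{remove} into a statement on clusters.
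We take $\nu=\alpha H$ and
\begin{equation}\label{eps}
\gep(\theta):=n^{-1}\exp\big(-C_1\sqrt{\log n}\,(1+|\theta|)\big),
\end{equation}
with a large constant $C_1$. The objects $A,V,b$ may depend on $n$.

\begin{lemma}\label{count}
Assume \eqref{window} and $M\to\infty$. Let $\cG$ be a set of tight
measures with positive prior probability, which is stable under $\simeq$
and on which $w_j\leq b(\theta_j)$ for all atoms in $A$. Suppose that
$G\simeq G'$ implies $\|f_G-f_{G'}\|_\infty\leq n^{-6}$. Then for
$\delta\in\,]0,1[$, under the posterior conditioned on $\cG$,
\[
K_n(A)\leq(1+\delta)\lambda+C_\delta'M+\delta\log n
\]
with probability tending to $1$, uniformly in the data.
\end{lemma}

\noindent{\it Proof}. By \eqref{below}, the function $F:=L_n1_\cG$
satisfies (a) and (b). Hence, with probability tending to $1$,
$S\leq(1+\delta/3)\lambda+C_{\delta/3}M$.

Given $G$ and $X$, the $\vartheta_i$ are independent, and
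\begin{equation}\label{alloc}
\vartheta_i=\theta_j\quad\text{with probability}\quad
w_j\,\varphi(X_i-\theta_j)/f_G(X_i).
\end{equation}
By \eqref{below}, if $C_1$ is large enough, the sum of these probabilities
over $i$ is at most $x_j:=w_j/(\gep(\theta_j)\log n)$. So an atom in $A$
is occupied with probability at most
\[
\min(1,x_j)\leq\Big(1+\frac1{\log n}\Big)\psi_j.
\]
The events that two different atoms are occupied are negatively
correlated. Thus the conditional variance of $K_n(A)$ is at most its
conditional mean, which is at most $(1+1/\log n)S$. Chebyshev's inequality
concludes the proof. \qed

\medskip\noindent{\it Proof of the upper bound in Theorem \ref{main}}. Let
$m$ attain the minimum defining $\Lambda_n$. Then $m!\leq2\sqrt n$, so
$m=O(\ell_n)$. Let $\pi$ attain the minimum defining $\beta_m$. We may
suppose that its roots lie in the convex hull of the support of $G_*$,
since projecting them there decreases $|\pi|$ on the support. In
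particular $\|\pi^2\|=n^{o(1)}$. The use of such a square to locate atoms
is familiar from the method of moments, see \cite{wy}. We set
$g:=\pi^2e^{-\theta^2/4}$ and, for $\delta\in\,]0,1[$,
\[
\cG:=\Big\{G\text{ tight}:\ \int g\,dG\leq n^{\delta-1}\Lambda_n\Big\},
\qquad b:=\frac{n^{\delta-1}\Lambda_n}{g}.
\]
By \eqref{test} and $\sqrt{(2m)!}\leq2^mm!$, a posteriori
$\int g\,dG\leq\beta_m+n^{-1/2+o(1)}m!$, and so $G\in\cG$.

Next we set
\[
\omega:=\sqrt{\log\log n},\qquad\rho^2:=\frac{\log n}\omega,\qquad
j:=\Big\lceil\frac{\log n}{\sqrt{\log\omega}}\Big\rceil,\qquad
A:=[-\rho,\rho].
\]
Let $V$ be spanned by $e^{-\theta^2/4}$, $g$ and the polynomials of degree
less than $j$. Then $M\to\infty$ and $M=o(\log n)$, the set $\cG$ is
stable under $\simeq$, and the bound \eqref{taylor} is smaller than any
power of $n$. Since $H$ has a bounded density, $\int\log_+(1/|\theta-a|)\,dH$
is bounded in $a$. With (H2) this gives
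$\int\log_+(1/g)\,dH=O(1+m)$, and therefore
\[
\lambda\leq\alpha\log\Lambda_n+\alpha\delta\log n+o(\log n).
\]
By Lemma \ref{count}, a posteriori
$K_n(A)\leq\alpha\log\Lambda_n+C\delta\log n$, where $C$ depends only on
$\alpha$.

It remains to count the clusters outside $A$. By Lemma \ref{conc}(1),
\eqref{below} and \eqref{alloc}, a posteriori all $\vartheta_i$ are among
the $N$ heaviest atoms. Under the prior the positions of these atoms are
independent with law $H$. By (H2), the probability that more than
$\delta\log n$ of them lie outside $A$ is at most
\[
\big(CNe^{-c\rho^2}\big)^{\delta\log n}
\leq\exp\big(-c'\delta\,\omega\,\ell_n\log n\big).
\]
By Lemma \ref{mass}, a posteriori $K_n(A^c)\leq\delta\log n$. As $\delta$
is arbitrary, the upper bound follows. \qed

\subsection{The lower bound}

We fix $z\in\,]0,1[$ and $\delta\in\,]0,1/2[$. We choose a compact
interval $I_0\subset\Theta$ which contains the support of $G_*$ in its
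interior, with $H(I_0)\geq1-\delta$. We decompose $\nu=\alpha H$ as
\[
\nu_1:=(1-z)\,\nu|_{I_0},\qquad\nu_0:=\nu-\nu_1,\qquad\alpha_i:=|\nu_i|.
\]
Notice that $\nu_0/\alpha_0$ satisfies (H1)--(H2).

\begin{prop}\label{compare}
With $\bbP_*$-probability tending to $1$,
\[
Z_n(\nu)\geq n^{-o(1)}\big(n^{-1-2\delta}\Lambda_n\big)^{\alpha_1}
Z_n(\nu_0).
\]
\end{prop}

\noindent{\it Proof}. Let now $m$ be the least integer such that
$\beta_m\leq n^{-1/2+\delta}m!$, and set
\[
u:=n^{-1/2}m!,\qquad\tau:=n^{-\delta}u.
\]
Let the support of $G_*$ lie in $[-R,R]$, with $R\geq1$. Since
$\beta_{j+1}\leq R^2\beta_j$, we have $1\leq m=O(\ell_n)$. Moreover
\begin{equation}\label{u}
\beta_{m-1}>n^\delta u/m,\qquad\Lambda_n\leq2n^{1+\delta}u.
\end{equation}
The first inequality shows in particular that $\tau<1$.

Let $I$ be obtained by extending $I_0$ on both sides by a length which is
uniform on $[0,c_1]$, where $c_1$ is so small that $I$ stays in a compact
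subset of $\Theta$. Let $t$ have density proportional to $t^{\alpha_1-1}$
on $]0,\tau[$. We take $I$, $t$, $G\sim\Pi_{\nu_0}$ and
$G_1\sim\Pi_{\nu_1}$ independent, set $\eta:=tG_1$, and draw $J$ according
to \eqref{volume}. The auxiliary variable is $Y:=(I,t,G_1,J)$. We apply
Proposition \ref{insert} to $F=L_n$ and average over $I$. This gives
\[
Z_n(\nu)\geq n^{-o(1)}\,\tau^{\alpha_1}\,Z_n(\nu_0)\,p_n,
\]
where $p_n$ is the posterior probability, for the prior $\Pi_{\nu_0}$,
that $(G_J,\eta)$ is admissible and $L_n(TG)\geq L_n(G)/2$. By \eqref{u},
it suffices to prove that $p_n\to1$ in probability. Below, $q$ is a
polynomial of degree less than $m$.

\smallskip
We first show that, for $G$ as in Lemma \ref{conc},
\begin{equation}\label{gram}
\int_{I_0}q^2\,dG\geq u\,\|q\|^2.
\end{equation}
Write $q=\sum_{j<m}c_j\pi_j$, where the $\pi_j$ are the monic orthogonal
polynomials of $G_*$. Their roots lie in $[-R,R]$, so
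$\|\pi_j\|\leq(1+R)^j$. Also $\beta_j\geq R^{-2m}\beta_{m-1}$ for $j<m$.
Hence
\[
\int q^2\,dG_*=\sum_{j<m}c_j^2\beta_j\geq n^{-o(1)}\beta_{m-1}\|q\|^2
\geq n^{\delta-o(1)}u\,\|q\|^2.
\]
Let $\chi$ be a quadratic polynomial which is positive exactly on the
interior of $I_0$. By \eqref{test} with $j=2m$,
\[
C\int_{I_0}q^2\,dG\geq\int\chi q^2e^{-\theta^2/4}\,dG
\geq\big(n^{\delta-o(1)}-n^{o(1)}\big)\,u\,\|q\|^2,
\]
and \eqref{gram} follows.

\smallskip
Next we check admissibility, for $G$ as in Lemma \ref{conc}. Let $W$ be
the set of those among the $N$ heaviest atoms which lie in $I$. Since
$u\geq n^{-1/2}$, \eqref{gram} gives
$\cH(G|_W)\geq(1-n^{-4})\,\cH(G|_I)$. So $J\subset W$ with probability
$D(G|_W)/D(G|_I)\geq(1-n^{-4})^m\to1$.

We now use an argument known for volume sampling \cite{ab}. Let $D_i(\mu)$
be the minor of $\cH(\mu)$ with row and column $i$ removed. By the
Cauchy--Binet formula, $D_i(\mu)$ is the sum of $D_i(\mu_{J'})$ over all
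sets $J'$ of $m-1$ atoms. Each $J'$ lies in at most $N$ sets $J\subset W$.
Therefore
\[
\sum_{J\subset W}\frac{D(G_J)}{D(G|_I)}\operatorname{tr}\cH(G_J)^{-1}
=\sum_i\sum_{J\subset W}\frac{D_i(G_J)}{D(G|_I)}
\leq N\operatorname{tr}\cH(G|_I)^{-1}\leq\frac{Nm}u.
\]
By Markov's inequality, with probability tending to $1$ we have
$\int q^2\,dG_J\geq N^{-2}u\|q\|^2$ for all $q$. Furthermore, the
probability that one of the $N$ heaviest atoms is within $N^{-2}$ of an
endpoint $a_\pm$ of $I$ is $O(1/N)$. Outside these exceptional events,
\[
\int|\theta-a_\pm|\,q^2\,dG_J\geq N^{-4}u\,\|q\|^2,\qquad
\int|\theta-a_\pm|\,q^2\,d\eta\leq n^{-\delta+o(1)}u\,\|q\|^2,
\]
which implies \eqref{adm}.

\smallskip
Finally we compare the likelihoods. Let $G$ be tight and
$(\sigma,\eta)$ admissible, where $\sigma=G_J$. Set
$\mu:=TG-G=\sigma'+\eta-\sigma$ and $f_\mu:=\varphi*\mu$. Let $P$ and $Q$
be the monic polynomials of degree $m$ which vanish at the atoms of
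$\sigma$ and of $\sigma'$, respectively. As $Q(Q-P)$ has degree less than
$2m$,
\[
\int Q^2\,d\sigma=\int Q(Q-P)\,d\sigma=\int Q(Q-P)\,d\eta
\leq n^{o(1)}\tau.
\]
We subtract from $\varphi(x-\cdot)$ its Hermite interpolant with double
nodes at the roots of $Q$, which is annihilated by $\mu$. The remainder
formula gives
\[
|f_\mu(x)|\leq\sup_{\theta\in I}
\frac{|\varphi^{(2m)}(x-\theta)|}{(2m)!}\int Q^2\,d(\sigma+\eta).
\]
By Cauchy's estimate on a circle of radius $\sqrt m$, the supremum is at
most
\[
m^{-m}\,\varphi(x)\exp\big((\sqrt m+C)|x|+(\sqrt m+C)^2/2\big).
\]
For $|x|\leq2\sqrt{\log n}$ this is at most $n^{o(1)}\varphi(x)/m!$,
because $m=o(\log n)$. By \eqref{below}, the variables
\[
\xi_i:=\frac{f_\mu(X_i)}{f_G(X_i)}\,1_{\{|X_i|\leq2\sqrt{\log n}\}}
\qquad\text{satisfy}\qquad|\xi_i|\leq n^{-1/2-\delta+o(1)}.
\]
Suppose that the $X_i$ are drawn from $f_G$. Since $\int f_\mu=0$ and
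$\mu$ is carried by $I$, the mean of $\xi_i$ has modulus at most
$n^{-2+o(1)}$. By Hoeffding's inequality, $\sum_i\xi_i<-1/2$ has
probability at most $\exp(-n^\delta)$. Outside this event, and under
\eqref{window},
\[
\log\frac{L_n(TG)}{L_n(G)}=\sum_i\log(1+\xi_i)
\geq-\frac12-\sum_i\xi_i^2\geq-\log2.
\]
We apply Lemma \ref{mass} with \eqref{window} as $\cA_n$, and obtain
$p_n\to1$. \qed

\medskip\noindent{\it Proof of the lower bound in Theorem \ref{main}}. By
Lo's formula \cite{lo}, the posterior law of the partition of
$\{1,\dots,n\}$ into clusters $B$, together with their parameters
$\theta_B$, is
\[
\frac1{(\alpha)_n\,Z_n(\nu)}\prod_B\Big[(|B|-1)!\,
\prod_{i\in B}\frac{\varphi(X_i-\theta_B)}{f_*(X_i)}\ \nu(d\theta_B)\Big],
\]
where $(\alpha)_n:=\alpha(\alpha+1)\cdots(\alpha+n-1)$. Multiplying by
$z^{K_n(I_0)}$ replaces $\nu(d\theta_B)$ by $\nu_0(d\theta_B)$. Hence, by
Proposition \ref{compare}, with probability tending to $1$
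\[
\E\big[z^{K_n}\,\big|\,X\big]\leq
\frac{(\alpha_0)_n\,Z_n(\nu_0)}{(\alpha)_n\,Z_n(\nu)}
\leq n^{o(1)}\big(n^{-2\delta}\Lambda_n\big)^{-\alpha_1}
\leq\Lambda_n^{-\alpha(1-z)}\,n^{4\alpha\delta}.
\]
Let $\kappa>0$, $s:=\kappa/(2\alpha)$ and $z:=e^{-s}$. We have
$s-1+e^{-s}\leq s^2/2$ and $\log\Lambda_n\leq2\log n$. By Markov's
inequality, the posterior probability of
$\{K_n\leq\alpha\log\Lambda_n-\kappa\log n\}$ is at most
\[
n^{\alpha s^2-s\kappa+4\alpha\delta}=n^{-\kappa^2/(4\alpha)+4\alpha\delta},
\]
which tends to $0$ if $\delta$ is small. \qed

\subsection{Three classes of mixing measures}$ $

\medskip\noindent{\it Proof of Corollary \ref{cases}}. In \eqref{Lambda}
only $m=O(\ell_n)$ matters, so factors $e^{O(m)}$ in $\beta_m$ change
$\log\Lambda_n$ by $o(\log n)$.

In case (1), $G_*$ dominates a positive multiple of the uniform law on a
set $E$ of positive Lebesgue measure. The mean of $\log|\theta-a|$ over
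$E$ is bounded below, uniformly in $a\in\mathbb C$. By Jensen's inequality
$\beta_m\geq c^{m+1}$ for some $c>0$, and so $\Lambda_n=n^{1-o(1)}$.

In case (2), the polynomial $\prod_{j\leq m}(\theta-a_j)$ shows that
$\beta_m\leq C(m!)^{-s}$. Conversely, for any monic $\pi$ of degree $m$,
\[
1=\sum_{j\leq m+1}\frac{\pi(a_j)}{\prod_{i\leq m+1,\,i\neq j}(a_j-a_i)}.
\]
These $m+1$ points are at mutual distance at least $1/(2m+2)$, so each
denominator has modulus at least $m!\,(4m+4)^{-m}$. Thus
$|\pi(a_j)|\geq e^{-O(m)}$ for some $j\leq m+1$, and
$\beta_m=(m!)^{-s}e^{O(m)}$. The two terms in \eqref{Lambda} balance when
$m!=n^{1/(2+2s)+o(1)}$, which gives $\Lambda_n=n^{(2+s)/(2+2s)+o(1)}$.

In case (3), $\beta_m=0$ for some $m$, so $\Lambda_n=O(\sqrt n)$. \qed

\section{Mixtures in higher dimension}\label{higher}

We end with a result in arbitrary dimension. Its first part does not
involve the law of the data.

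\begin{theorem}\label{dim}
Let $d\geq1$, and suppose that $\Theta$ is bounded.
\begin{enumerate}
\item For every $\delta>0$ there is $C$ such that the posterior
probability of
\[
K_n\leq(1+\delta)\,\alpha\log n+C\Big(\frac{\log n}{\log\log n}\Big)^d
\]
tends to $1$, uniformly over all data satisfying \eqref{window}.
\item If $d\geq2$ and $G_*$ dominates a positive multiple of Lebesgue
measure on some ball, then there are $c,C>0$ such that a posteriori
\[
c\Big(\frac{\log n}{\log\log n}\Big)^d\leq K_n\leq
C\Big(\frac{\log n}{\log\log n}\Big)^d.
\]
\end{enumerate}
\end{theorem}

\noindent{\it Proof}. Let $A\supset\Theta$ be a closed ball centred at the
origin, and $\cG$ the set of all probability measures on $A$. They are
tight if $c_0$ is small enough. Let $V$ consist of the polynomials of
degree less than $\lceil14\ell_n\rceil$, and let $b=1$. Then
$M=O(\ell_n^d)$ and, by \eqref{eps},
$\lambda=\alpha\log n+O(\sqrt{\log n})$. Now (1) follows from
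\eqref{taylor} and Lemma \ref{count}. It implies the upper bound in (2).

For the lower bound, let $m:=\lfloor\ell_n/4\rfloor$ and let $q$ have
degree at most $m$. We expand $q$ in products of Legendre polynomials on a
cube contained in the given ball. Their coefficients are at most $C^m$, so
$\int q^2\,dG_*\geq n^{-o(1)}\|q\|^2$. Since $\sqrt{(2m)!}=n^{1/4+o(1)}$,
\eqref{test} shows that a posteriori
\[
\int q^2\,dG\geq n^{-o(1)}\|q\|^2\qquad\text{for all such }q.
\]
If $K_n<\binom{m+d}d$, then some $q$ with $\|q\|=1$ vanishes at all the
$\vartheta_i$. As $|q|\leq n^{o(1)}$ on $\Theta$, the mass of $G$ outside
$\{\vartheta_1,\dots,\vartheta_n\}$ is then at least $n^{-o(1)}$. But
given the $\vartheta_i$ and the data, $G$ is a Dirichlet process with
parameter $\alpha H+\sum_i\delta_{\vartheta_i}$ \cite[Chapter 4]{gv}. That
mass is therefore Beta$(\alpha,n)$, with mean less than $\alpha/n$. Hence
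a posteriori $K_n\geq\binom{m+d}d$. \qed

\begin{thebibliography}{99}

\bibitem{asc} F. Ascolani (2026), {\it Posterior concentration and
adaptation of the mixing measure in Dirichlet process mixtures}, preprint,
arXiv:2606.29109.

\bibitem{alrz} F. Ascolani, A. Lijoi, G. Rebaudo, G. Zanella (2023), {\it
Clustering consistency with Dirichlet process mixtures}, Biometrika {\bf
110}, 551--558.

\bibitem{ab} H. Avron, C. Boutsidis (2013), {\it Faster subset selection
for matrices and applications}, SIAM J. Matrix Anal. Appl. {\bf 34},
1464--1499.

\bibitem{gv01} S. Ghosal, A. van der Vaart (2001), {\it Entropies and
rates of convergence for maximum likelihood and Bayes estimation for
mixtures of normal densities}, Ann. Statist. {\bf 29}, 1233--1263.

\bibitem{gv} S. Ghosal, A. van der Vaart (2017), {\it Fundamentals of
Nonparametric Bayesian Inference}, Cambridge University Press.

\bibitem{ks} S. Karlin, W.J. Studden (1966), {\it Tchebycheff Systems:
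with Applications in Analysis and Statistics}, Interscience.

\bibitem{kh} R.M. Korwar, M. Hollander (1973), {\it Contributions to the
theory of Dirichlet processes}, Ann. Probab. {\bf 1}, 705--711.

\bibitem{lo} A.Y. Lo (1984), {\it On a class of Bayesian nonparametric
estimates: I. Density estimates}, Ann. Statist. {\bf 12}, 351--357.

\bibitem{mh1} J.W. Miller, M.T. Harrison (2013), {\it A simple example of
Dirichlet process mixture inconsistency for the number of components},
Adv. Neural Inf. Process. Syst. {\bf 26}.

\bibitem{mh2} J.W. Miller, M.T. Harrison (2014), {\it Inconsistency of
Pitman-Yor process mixtures for the number of components}, J. Mach. Learn.
Res. {\bf 15}, 3333--3370.

\bibitem{pw} Y. Polyanskiy, Y. Wu (2020), {\it Self-regularizing property
of nonparametric maximum likelihood estimator in mixture models},
preprint, arXiv:2008.08244.

\bibitem{ryz} M.-K. von Renesse, M. Yor, L. Zambotti (2008), {\it
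Quasi-invariance properties of a class of subordinators}, Stochastic
Process. Appl. {\bf 118}, 2038--2057.

\bibitem{tvy} N. Tsilevich, A. Vershik, M. Yor (2001), {\it An
infinite-dimensional analogue of the Lebesgue measure and distinguished
properties of the gamma process}, J. Funct. Anal. {\bf 185}, 274--296.

\bibitem{wat} G.A. Watterson (1976), {\it The stationary distribution of
the infinitely-many neutral alleles diffusion model}, J. Appl. Probab.
{\bf 13}, 639--651.

\bibitem{wy} Y. Wu, P. Yang (2020), {\it Optimal estimation of Gaussian
mixtures via denoised method of moments}, Ann. Statist. {\bf 48},
1981--2007.

\bibitem{yxhj} C.-Y. Yang, E. Xia, N. Ho, M.I. Jordan (2019), {\it
Posterior distribution for the number of clusters in Dirichlet process
mixture models}, preprint, arXiv:1905.09959.

\end{thebibliography}
\end{document}
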